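\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Equilibria under the Tiered Deferred Acceptance Mechanism: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie (2024) proved that the tiered deferred acceptance mechanism implements the stable matchings in Nash equilibrium exactly when no tier contains a priority cycle, and that equilibrium outcomes survive when tiers are merged. We give a short proof that starts from the definition of the algorithm. It uses neither Ergin's acyclicity theorem nor strategy-proofness: the required cycle is read off a single step of a rejection chain. We also recover Xie's theorem on the welfare of schools and confirm Xie's conjecture that the order of the tiers does not affect the set of equilibrium outcomes.
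\end{abstract}

\section{Introduction}
School seats are often assigned in stages. Under the tiered deferred acceptance (TDA) mechanism, groups of schools take turns running student-proposing deferred acceptance (DA), and a student who wins a seat leaves the market. \citet{xie} uses this mechanism to model admissions in China and Turkey. Since students may gain by skipping an early tier, the object of study is the set of Nash equilibrium outcomes.

When are all these outcomes stable? Xie's answer is that no tier may contain a cycle in the sense of \citet{ergin}. The hard direction is to produce a cycle from an unstable equilibrium. A student who blocks an equilibrium outcome must fail if he applies to the school he wants, so his application sets off a chain of rejections that comes back to him. But the chain may be long, whereas a cycle has just two schools and must satisfy a condition on their quotas. The existing proof bridges this gap with Ergin's theorem that DA is non-bossy under acyclic priorities. The next example shows how to find the cycle directly.

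\begin{example}\label{ex}
Schools $a,b,c$ have one seat each and share a tier. Their priorities satisfy $1\succ_a2\succ_a3\succ_a4$, $4\succ_b3$ and $3\succ_c1$. The students' acceptable schools, best first, are
\[
R_1=(c,a),\qquad R_2=(a),\qquad R_3=(b,c),\qquad R_4=(a,b).
\]
If student 2 applies nowhere and the others are truthful, the others get their first choices, and $(2,a)$ blocks. This is nevertheless an equilibrium. If 2 applies to $a$, then $a$ rejects 4, $b$ rejects 3, $c$ rejects 1, and $a$ rejects 2.

Now compare each of the displaced students $4,3,1$ with student 2, \emph{always in the priority order of $a$}. The first is below 2, because he lost his seat to 2. The last is above 2, because he takes that seat from 2. So some step of the chain crosses from below to above. Here it occurs at $c$, and it gives the cycle $1\succ_a2\succ_a3\succ_c1$.\hfill$\square$
\end{example}

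This argument works in general (Lemma~\ref{lem:cross}). With larger quotas, the other students whom the two schools hold at the moment of crossing supply the quota condition.

We prove all three theorems of \citet{xie} in full, keeping their numbering. The main simplification is in the implementation theorem, Theorem~\ref{thm:impl}. The only general tool we need is the optimality argument of \citet{gs}, which we reproduce.

Section~\ref{sec:model} sets up the model, and Sections~\ref{sec:nested}--\ref{sec:welfare} state the theorems. Section~\ref{sec:dis} gives two by-products, Section~\ref{sec:lit} compares our proof with earlier ones, and Section~\ref{sec:con} concludes. Appendix~\ref{apx} contains the proofs.

\section{Model}\label{sec:model}
Fix finite sets $I$ of students and $S$ of schools. A \textbf{school choice problem} $E=(q,\succ,R)$ gives each school $s$ a quota $q_s\in\{0,1,2,\dots\}$ and a strict priority order $\succ_s$ on $I$. It gives each student $i$ a linear order $R_i$ on $S\cup\{i\}$, with strict part $P_i$, where $i$ stands for being unmatched. We say that $h$ is \emph{above} $i$ at $s$ if $h\succ_s i$.

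A \textbf{matching} $\mu$ assigns each student $i$ an element $\mu(i)\in S\cup\{i\}$, with $|\mu^{-1}(s)|\le q_s$ for all $s$. Student $i$ is \textbf{eligible} at $s$ under $\mu$ if fewer than $q_s$ members of $\mu^{-1}(s)$ are above him at $s$. The pair $(i,s)$ \textbf{blocks} $\mu$ if $s\mathrel{P_i}\mu(i)$ and $i$ is eligible at $s$. This covers both justified envy and wasted seats. A matching is \textbf{stable} if no pair blocks it and it is individually rational, that is, $\mu(i)\mathrel{R_i}i$ for all $i$. Let $\mathcal S(E)$ be the set of stable matchings.

A \textbf{tier structure} $t$ is an ordered partition of $S$ into nonempty tiers $S_1,\dots,S_T$. We write $t_s$ for the index of the tier containing $s$.

\subsection{Mechanisms}
Both mechanisms use only the schools that a student ranks above being unmatched. We therefore write a preference or a report as a \textbf{list} of these schools, best first. Thus $(a)$ lists only $a$, and $\varnothing$ lists nothing.

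In each step of \textbf{DA}, every student who is not held by a school proposes to the next school on his list, if there is one. Each school $s$ holds the best $q_s$ among its new proposers and the students it already holds (all of them if there are fewer), and rejects the rest. When proposals cease, the students held form the matching $DA(Q)$, where $Q$ is the profile of lists. The truthful outcome $DA(R)$ is the student-optimal stable matching.

\textbf{TDA} runs DA on $S_1,\dots,S_T$ in turn, each time with the students who are still unmatched and with lists restricted to the current tier. The assignments of each round are final. The result is $TDA(t)(Q)$.

A profile $Q$ is a (pure) \textbf{Nash equilibrium} of a mechanism $f$ at $E$ if no student $i$ can get an $R_i$-better assignment by changing his own list. Write $\mathcal E^f(E)$ for the set of equilibria and $\mathcal O^f(E)$ for the set of their outcomes.

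\section{Nash Equilibria and Merging Tiers}\label{sec:nested}
The first theorem compares equilibrium outcomes across tier structures.

\begin{definition}
A tier structure $t$ \textbf{refines} $t'$ if $t_a\le t_b$ implies $t'_a\le t'_b$ for all $a,b\in S$.
\end{definition}

\begin{theorem}[\citealp{xie}]\label{thm:nested}
If $t$ refines $t'$, then for every problem $E$,
\[
\mathcal S(E)\subseteq\mathcal O^{TDA(t)}(E)\subseteq\mathcal O^{TDA(t')}(E).
\]
\end{theorem}

Call a list \textbf{$t$-sorted} if the tier index never decreases along it, and call a profile $t$-sorted if all its lists are. The TDA game is the DA game restricted to sorted lists. The restriction does not hinder a deviator, who never needs to list more than one school. So TDA equilibrium outcomes are the outcomes of sorted DA equilibria, and merging tiers only enlarges the set of sorted lists.

\section{Implementing the Stable Matchings}\label{sec:impl}
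Example~\ref{ex} shows that the first inclusion in Theorem~\ref{thm:nested} can be strict. The following condition rules this out.

\begin{definition}[\citealp{ergin,xie}]
A \textbf{cycle} consists of distinct schools $a,b$, distinct students $i,j,k$, and disjoint sets $I_a,I_b\subseteq I\setminus\{i,j,k\}$ such that
\begin{enumerate}
\item $i\succ_a j\succ_a k$ and $k\succ_b i$;
\item $I_a$ consists of $q_a-1$ students above $j$ at $a$, and $I_b$ consists of $q_b-1$ students above $i$ at $b$.
\end{enumerate}
The triple $(q,\succ,t)$ is \textbf{within-tier acyclic} if no cycle has $t_a=t_b$.
\end{definition}

\begin{theorem}[\citealp{xie}]\label{thm:impl}
Fix $(q,\succ,t)$. The equality $\mathcal O^{TDA(t)}(q,\succ,R)=\mathcal S(q,\succ,R)$ holds for every $R$ if and only if $(q,\succ,t)$ is within-tier acyclic.
\end{theorem}

The proof of sufficiency has two steps. Suppose that $(j,a)$ blocks an equilibrium outcome, and let $j$ apply to $a$ after everyone else has finished. First, $a$ accepts him, because he is eligible there. Second, $a$ keeps him, because otherwise the crossing argument of Example~\ref{ex} gives a cycle in its tier. Hence $j$ has a profitable deviation.

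\section{Welfare of Schools}\label{sec:welfare}
Suppose that schools have \textbf{responsive} preferences over sets of students: replacing a student by one of higher priority is an improvement. Say that $t$ \textbf{protects} school $s$ if, in every problem $E$, this school weakly prefers every matching in $\mathcal O^{TDA(t)}(E)$ to $DA(R)$.

\begin{theorem}[\citealp{xie}]\label{thm:welfare}
Let $|I|\ge3$ and let $S^*\subseteq S$ be nonempty. Then $t$ protects every school in $S^*$ if and only if every tier is a single school.
\end{theorem}

Tiers with one school contain no cycles, so Theorem~\ref{thm:impl} applies to them. In any larger tier one can place a cycle that hurts a prescribed school.

\section{Discussion}\label{sec:dis}
Neither result in this section is needed for Theorems~\ref{thm:nested}--\ref{thm:welfare}.

\subsection{Non-Bossiness}
The crossing argument also proves, in a few lines, the part of Ergin's theorem on which the earlier proof relies.

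\begin{proposition}[\citealp{ergin}]\label{prop:bossy}
If $(q,\succ)$ has no cycle, then DA is non-bossy: for each student $j$, the matching $DA(Q)$ is determined by $Q_{-j}$ and $DA(Q)(j)$.
\end{proposition}

\subsection{The Order of Tiers}
In a footnote, \citet[Section 4]{xie} conjectures that reordering the tiers leaves the equilibrium outcomes unchanged even when there are cycles. This is true.

\begin{proposition}\label{prop:order}
The set $\mathcal O^{TDA(t)}(E)$ consists of the outcomes of those DA equilibria in which each student's list lies within a single tier. In particular, it does not depend on the order of the tiers.
\end{proposition}

It follows that equilibrium outcomes also survive a merger of tiers that are not consecutive.

\section{Related Literature}\label{sec:lit}
The closest work is \citet{xie}. Its proof of Theorems~\ref{thm:nested} and~\ref{thm:impl} invokes five earlier results: the strategy-proofness of DA; a lemma on first choices and a comparative statics theorem \citep[Lemma 4.8 and Theorem 5.35]{rs}; the individual rationality and non-wastefulness of DA equilibrium outcomes \citep{hk}; and the theorem of \citet{ergin}. The last is the deepest. Ergin's argument passes through cycles with arbitrarily many schools, which then have to be shortened. \citet{narita} showed that Ergin's proof needs two corrections and gave an alternative one. Here Lemma~\ref{lem:cross} replaces that theorem, and what we need of the other four results is immediate from Lemma~\ref{lem:gs} and the definition of equilibrium.

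The one-tier case of Theorem~\ref{thm:impl} is due to \citet{hk}, who also show that equilibria are nested as the permitted length of lists grows. For two tiers, \citet{dk} prove the first inclusion of Theorem~\ref{thm:nested}, and \citet{adek} study subgame perfect implementation under acyclicity.

Several of our ingredients are borrowed. Lemma~\ref{lem:gs} is the argument of \citet{gs}, applied to fair matchings as in \citet{bs}. Making proposals one at a time goes back to \citet{mw}, and letting the deviator enter last to \citet{df}. Lemma~\ref{lem:sort} combines Xie's reshuffling of preferences with an observation of \citet{roth}, and our proof of Theorem~\ref{thm:nested} is Xie's with the appeals to strategy-proofness removed. The necessity example in Theorem~\ref{thm:impl} is Ergin's, as adapted by Xie. The proof of Theorem~\ref{thm:welfare} uses Xie's examples, slightly trimmed, and the classical opposition of interests between the two sides \citep{rs}.

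Rejection chains that return to their origin appear in \citet{kp} and \citet{kesten}. Xie uses them to explain Theorem~\ref{thm:impl} informally and notes that they stay in one tier, but turns to Ergin's theorem to obtain a cycle. Our contribution is to obtain the cycle, with its quota condition, from the crossing step. We have not seen this step elsewhere, although we know Narita's note only from its abstract.

\section{Conclusion}\label{sec:con}
If a late applicant is accepted and then displaced by his own rejection chain, the chain must pass from a student below him to a student above him. That step is a cycle within one tier, and this is why within-tier acyclicity makes every equilibrium outcome stable. The argument relies on each school having a single priority order. We leave open how far it extends to more general choice rules.

\appendix
\section{Proofs}\label{apx}
A \textbf{run} on $Q$ makes one proposal at a time. Any student who is not held and has not exhausted his list may propose to his next school. The school adds him to the students it holds and, if it now exceeds its quota, rejects the lowest of them. The run ends when nobody can propose. At every moment,
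\begin{equation}\label{eq:best}
\text{$s$ holds the best $q_s$ of its proposers so far, or all of them if there are fewer.}
\end{equation}
In particular, carrying out each step of DA one proposal at a time gives a run with outcome $DA(Q)$.

A matching $\nu$ is \textbf{fair} for $Q$ if it assigns students only to schools on their lists, and any student $h$ whose report ranks a school $s$ ahead of $\nu(h)$ is below every member of $\nu^{-1}(s)$ at $s$. Empty seats are allowed. By \eqref{eq:best}, the outcome of every run is fair.

\begin{lemma}\label{lem:gs}
If $\nu$ is fair for $Q$, then in no run on $Q$ is a student $i$ rejected by $\nu(i)$. Consequently, every run on $Q$ ends at $DA(Q)$.
\end{lemma}

\begin{proof}
Take the first such rejection, of $i$ by $s=\nu(i)$. The school then holds $q_s$ students above $i$. Since $\nu$ gives one seat of $s$ to $i$, one of these students, $h$, has $\nu(h)\ne s$. He reached $s$ without being rejected by $\nu(h)$, so he ranks $s$ ahead of $\nu(h)$. This contradicts fairness.

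Thus every student's report ranks the outcome of any run weakly ahead of any fair matching. Comparing two runs in both directions shows that their outcomes agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nested}}

\begin{lemma}\label{lem:sort}
\textup{(a)} If $DA(Q)(j)=a\in S$, then $DA((a),Q_{-j})(j)=a$.

\noindent\textup{(b)} $\mathcal O^{TDA(t)}(E)=\{DA(Q): Q\in\mathcal E^{DA}(E)\text{ and $Q$ is $t$-sorted}\}$.
\end{lemma}

\begin{proof}
(a) The matching $DA(Q)$ is fair for $((a),Q_{-j})$, so Lemma~\ref{lem:gs} applies.

(b) Sorting a list by tier, keeping the order within each tier, has no effect on TDA. So we may restrict the TDA game to sorted lists. On sorted lists the successive rounds of TDA form a run, and hence $TDA(t)(Q)=DA(Q)$. By (a), any profitable deviation in the DA game can be made with a list of length at most one, which is sorted. A sorted profile is therefore an equilibrium of one game exactly when it is an equilibrium of the other.
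\end{proof}

If $t$ refines $t'$, every $t$-sorted list is $t'$-sorted. This gives the second inclusion.

For the first, let $\mu$ be stable. Let each matched student $i$ list only $\mu(i)$, and let the others list nothing. This profile is sorted and yields $\mu$. No student gains by becoming unmatched. If $i$ prefers a school $s$ to $\mu(i)$, then by stability $q_s$ students above $i$ propose to $s$, so no report gets him $s$. The profile is thus a DA equilibrium.\qed

\subsection{Proof of Theorem \ref{thm:impl}}\label{apx:impl}
Say that $j$ \textbf{enters last} in a run if he makes no proposal until nobody else can propose.

\begin{lemma}[Crossing]\label{lem:cross}
In a run on a $t$-sorted profile, let $j$ enter last and propose to his first school $a$. If $a$ holds him after this proposal but rejects him later, then the tier of $a$ contains a cycle.
\end{lemma}

\begin{proof}
After $j$'s proposal, only the student who has just been rejected can propose, so the run is a single chain. Consider the proposal that makes $a$ reject $j$, and the preceding proposal to $a$, which may be $j$'s own. Between them the chain reads
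\[
a\to x_0\to b_1\to x_1\to\cdots\to b_n\to x_n\to a,
\]
where each school rejects the student after it, each student proposes to the school after him, and no $b_r$ equals $a$. Lists are sorted, so $t_a\le t_{b_1}\le\dots\le t_{b_n}\le t_a$, and all these schools share a tier.

Throughout this stretch, $a$ holds $j$ and a fixed set $I_a$ of $q_a-1$ other students. In particular, no $x_r$ equals $j$. Since $a$ kept $j$ when it rejected $x_0$, we have $j\succ_a x_0$. Since it rejects $j$ when $x_n$ arrives, $x_n$ and all members of $I_a$ are above $j$ at $a$. Hence for some $r\ge1$,
\[
x_r\succ_a j\succ_a x_{r-1}.
\]
Put $i=x_r$, $k=x_{r-1}$ and $b=b_r$. Just after rejecting $i$, school $b$ holds $k$ and a set $I_b$ of $q_b-1$ other students, and all of them are above $i$ at $b$. At that moment $\{j\}\cup I_a$ is held by $a$, $\{k\}\cup I_b$ is held by $b$, and $i$ is held nowhere. So $I_a$ and $I_b$ are disjoint and avoid $i,j,k$, and we have a cycle.
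\end{proof}

\subsubsection*{Sufficiency}
Assume within-tier acyclicity. By Theorem~\ref{thm:nested} and Lemma~\ref{lem:sort}(b), it suffices to show that $\mu=DA(Q)$ is stable for every sorted DA equilibrium $Q$. It is individually rational, since each student could report $\varnothing$. Suppose that $(j,a)$ blocks it. Let $j$ report $(a)$ and enter last.

Before he enters we have a run on $(\varnothing,Q_{-j})$, and $\mu$ with $j$ left unmatched is fair for this profile. Let $h\succ_a j$ be held by $a$ when $j$ enters. By Lemma~\ref{lem:gs}, either $\mu(h)=a$ or $Q_h$ ranks $a$ ahead of $\mu(h)$. In the second case $a$ rejects $h$ under $Q$, so $\mu$ fills $a$ with students above $h$, and hence above $j$. This is impossible because $j$ is eligible at $a$. So every such $h$ belongs to $\mu^{-1}(a)$, and by eligibility there are fewer than $q_a$ of them.

Therefore $a$ holds $j$ after his proposal. By Lemma~\ref{lem:cross} it never rejects him. The deviation is profitable, a contradiction.

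\subsubsection*{Necessity}
Given a cycle within a tier, let
\[
R_i=(b,a),\qquad R_j=(a),\qquad R_k=(a,b).
\]
Give the members of $I_a$ the preference $(a)$, the members of $I_b$ the preference $(b)$, and everyone else $\varnothing$. At the sorted profile $(\varnothing,R_{-j})$, every student except $j$ gets his favorite outcome. In particular $k$ gets $a$, so $(j,a)$ blocks. Student $j$ can gain only by getting $a$, and by Lemma~\ref{lem:sort}(a) we need only test the report $(a)$. If he makes it and enters last, then $a$ rejects $k$, $b$ rejects $i$, and $a$ rejects $j$. So the profile is a sorted DA equilibrium with an unstable outcome.\qed

\subsection{Proof of Theorem \ref{thm:welfare}}
Suppose that every tier is a single school. By Theorem~\ref{thm:impl}, any equilibrium outcome $\mu$ is stable, and hence fair for $R$. By Lemma~\ref{lem:gs}, all students weakly prefer $\sigma=DA(R)$ to $\mu$. If $h\in\sigma^{-1}(s)\setminus\mu^{-1}(s)$, stability therefore forces $\mu$ to fill $s$ with students above $h$. Thus $|\mu^{-1}(s)|\ge|\sigma^{-1}(s)|$ for every $s$. These are all equalities, because everyone matched by $\mu$ is matched by $\sigma$. So $\mu^{-1}(s)$ arises from $\sigma^{-1}(s)$ by replacing students with students of higher priority, and every school is protected.

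Conversely, suppose that some tier has at least two schools, and fix $c\in S^*$. Choose distinct $a,b$ in one tier, with $a=c$ if $c$ is not alone in its tier. Take unit quotas and three students with $i\succ_a j\succ_a k$ and $k\succ_b i$. All other students have and report the preference $\varnothing$.

If $a=c$, use the necessity example in Appendix~\ref{apx:impl}. There $c$ gets $i$ under $DA(R)$ but $k$ in equilibrium. Otherwise $c\notin\{a,b\}$. Let $k\succ_c j$ and
\[
R_i=(b,a),\qquad R_j=(a,c),\qquad R_k=(a,c,b).
\]
Then $DA(R)$ assigns $k$ to $c$. The sorted reports $Q_i=(b,a)$, $Q_j=(c)$, $Q_k=(a,b)$ give $i$ and $k$ their first choices and assign $j$ to $c$. They form an equilibrium, since the same chain of rejections denies $a$ to $j$. In both cases $c$ is strictly worse off in equilibrium.\qed

\subsection{Proof of Proposition \ref{prop:bossy}}
Put all schools in one tier and let $j$ enter last. By Lemma~\ref{lem:cross}, if his first school rejects him, it does so at once and nobody else moves. Deleting that school from his list therefore leaves the outcome unchanged. Repeat this, and then delete the schools he never reaches. We get $DA(Q)=DA((a),Q_{-j})$ if $j$ is assigned to $a$, and $DA(Q)=DA(\varnothing,Q_{-j})$ if he is unmatched.\qed

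\subsection{Proof of Proposition \ref{prop:order}}
A list within one tier is sorted, so Lemma~\ref{lem:sort}(b) gives one inclusion. For the other, let $Q$ be a sorted DA equilibrium with outcome $\mu$. Eligibility below always refers to $\mu$.

Form $Q'_h$ by deleting from $Q_h$ the schools at which $h$ is ineligible. These include all schools that reject him under $Q$, but not his own school. So $Q'_h$ starts with $\mu(h)$, or is empty if $h$ is unmatched. Let $Q''_h$ be the initial segment of $Q'_h$ that lies in the tier of $\mu(h)$, again empty if $h$ is unmatched. Then $DA(Q'')=\mu$, and it remains to show that $Q''$ is an equilibrium.

Suppose not. By individual rationality and Lemma~\ref{lem:sort}(a), some $j$ gets a school $a\mathrel{P_j}\mu(j)$ by reporting $(a)$ against $Q''_{-j}$. All members of $\mu^{-1}(a)$ propose to $a$, so $j$ is eligible there. Let $j$ enter last. His rejection chains against $Q''_{-j}$ and $Q'_{-j}$ start from the same matching and agree until the former stops. If the latter continues, it moves to a later tier and never returns to $a$. Hence $\nu=DA((a),Q'_{-j})$ also assigns $j$ to $a$.

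The matching $\nu$ is fair for $((a),Q'_{-j})$ and assigns students only where they are eligible. At each school, every eligible student is above every ineligible one. Restoring the deleted schools thus preserves fairness, so $\nu$ is fair for $((a),Q_{-j})$. By Lemma~\ref{lem:gs}, $j$ gets $a$ by reporting $(a)$ against $Q_{-j}$. This contradicts the choice of $Q$ as an equilibrium.\qed

\begin{thebibliography}{99}

\bibitem[Andersson et~al.(2024)]{adek}
Andersson, T., Dur, U., Ertemel, S., and Kesten, O. (2024).
Sequential School Choice with Public and Private Schools.
{\em Social Choice and Welfare}.

\bibitem[Balinski and S\"onmez(1999)]{bs}
Balinski, M. and S\"onmez, T. (1999).
A Tale of Two Mechanisms: Student Placement.
{\em Journal of Economic Theory}, 84(1):73--94.

\bibitem[Dubins and Freedman(1981)]{df}
Dubins, L.~E. and Freedman, D.~A. (1981).
Machiavelli and the Gale--Shapley Algorithm.
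{\em American Mathematical Monthly}, 88(7):485--494.

\bibitem[Dur and Kesten(2019)]{dk}
Dur, U. and Kesten, O. (2019).
Sequential versus Simultaneous Assignment Systems and Two Applications.
{\em Economic Theory}, 68(2):251--283.

\bibitem[Ergin(2002)]{ergin}
Ergin, H. (2002).
Efficient Resource Allocation on the Basis of Priorities.
{\em Econometrica}, 70(6):2489--2497.

\bibitem[Gale and Shapley(1962)]{gs}
Gale, D. and Shapley, L.~S. (1962).
College Admissions and the Stability of Marriage.
{\em American Mathematical Monthly}, 69(1):9--15.

\bibitem[Haeringer and Klijn(2009)]{hk}
Haeringer, G. and Klijn, F. (2009).
Constrained School Choice.
{\em Journal of Economic Theory}, 144(5):1921--1947.

\bibitem[Kesten(2010)]{kesten}
Kesten, O. (2010).
School Choice with Consent.
{\em Quarterly Journal of Economics}, 125(3):1297--1348.

\bibitem[Kojima and Pathak(2009)]{kp}
Kojima, F. and Pathak, P.~A. (2009).
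Incentives and Stability in Large Two-Sided Matching Markets.
{\em American Economic Review}, 99(3):608--627.

\bibitem[McVitie and Wilson(1971)]{mw}
McVitie, D.~G. and Wilson, L.~B. (1971).
The Stable Marriage Problem.
{\em Communications of the ACM}, 14(7):486--490.

\bibitem[Narita(2021)]{narita}
Narita, Y. (2021).
Comment on ``Efficient Resource Allocation on the Basis of Priorities.''
{\em Econometrica}, 89(4):o15--o17.

\bibitem[Roth(1982)]{roth}
Roth, A.~E. (1982).
The Economics of Matching: Stability and Incentives.
{\em Mathematics of Operations Research}, 7(4):617--628.

\bibitem[Roth and Sotomayor(1990)]{rs}
Roth, A.~E. and Sotomayor, M. (1990).
{\em Two-Sided Matching: A Study in Game-Theoretic Modeling and Analysis}.
Cambridge University Press.

\bibitem[Xie(2024)]{xie}
Xie, J. (2024).
Games under the Tiered Deferred Acceptance Mechanism.
arXiv:2406.00455.

\end{thebibliography}
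\end{document}
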